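\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\temp}{\mathrm{temp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tran}{\mathrm{Tran}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\WD}{\mathit{WD}}
\newcommand{\cl}[1]{\widetilde{#1}}
\newcommand{\w}{\mathfrak{w}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{des}[thm]{Desideratum}
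\numberwithin{equation}{section}

\title{On generic representations in an $L$-packet and the double of its parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For quasi-split classical $p$-adic groups, we deduce from the ordinary endoscopic
character identities that a generic member of an $L$-packet corresponds to the trivial
character of the component group, and that every tempered packet has such a member.
The proof uses neither intertwining operators nor twisted endoscopy.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a finite extension of $\mathbb{Q}_p$, and consider a quasi-split connected
reductive $F$-group $G$.
Take a Borel $F$-subgroup $B$ with unipotent radical $U$, and a character $\mu$ of $U(F)$
which is non-trivial on every simple root subgroup.
The $G(F)$-conjugacy class $\w$ of $(B,\mu)$ is called a Whittaker datum, and an
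irreducible smooth representation $\pi$ of $G(F)$ with $\Hom_{U(F)}(\pi,\mu)\not=0$
is called $\w$-generic.
The local Langlands correspondence should divide the irreducible representations into
finite packets $\Pi_\phi$ indexed by $L$-parameters, and should attach to $\w$ a bijection
$\iota_\w$ from $\Pi_\phi$ to the dual of a finite group $\Sch_\phi$.
This bijection is determined by the endoscopic character identities,
and one expects it to have the following property.

\begin{des}\label{main}
The map $\iota_\w$ sends every $\w$-generic member of $\Pi_\phi$ to the trivial character.
In particular, there is at most one such member.
\end{des}

For symplectic, special orthogonal and unitary groups, the correspondence is due to
Arthur \cite{Ar} and Mok \cite{Mo}, and Desideratum \ref{main} has several proofs.
It is contained in the local Gan--Gross--Prasad conjecture \cite{GGP}, and for $\SO(2n+1)$
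the uniqueness goes back to the converse theorem of Jiang--Soudry \cite{JS}.
Atobe \cite{At} obtained it by combining the local intertwining relation with Shahidi's
formula for the action of a normalized intertwining operator on a Whittaker functional.
His deduction is brief, but both ingredients are deep.
For instance, the second one requires the equality of Shahidi's $\gamma$-factors with
those of the parameter; see the first main theorem and Appendix A of \cite{AGIKMS}.
Varma \cite{V2}, extending the work of Konno \cite{Ko} on existence, gave a proof by
local character expansions.
It relies on the twisted character identity with a general linear group, a twisted form of
the theorem of M{\oe}glin--Waldspurger, descent for transfer factors, and the transfer of
Fourier transforms of nilpotent orbital integrals.
\par
\vskip 10pt

Our aim is a proof for classical groups which needs none of these tools.
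Apart from the basic properties of the correspondence and of Whittaker models, it uses
the leading term of the ordinary character expansion and one sign for $\SL_2$.

The idea is the following.
For tempered $\phi$, let $N(\phi)$ be the number of $\w$-generic members of $\Pi_\phi$.
The Whittaker multiplicities of a virtual character all vanish exactly when the
normalized character tends to zero at the identity.
Endoscopic transfer preserves the latter condition, simply because transfer factors are
bounded.
If $s\in\Sch_\phi$ gives the endoscopic group $G_1\times G_2$ and the parameter
$(\phi_1,\phi_2)$, it follows that
\begin{equation}\label{idea}
\sum_{\pi\in\Pi_\phi,\ \text{$\w$-generic}}\iota_\w(\pi)(s)=c\cdot N(\phi_1)N(\phi_2)
\end{equation}
for an integer $c$ which is independent of $(\phi_1,\phi_2)$.
Induction on the rank cannot determine $N(\phi)$ from this, since $\Sch_\phi$ may be
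trivial.
We therefore put the given parameter on the \emph{right}-hand side.
If $G=\SO(2n+1)$, say, then $G\times G$ is an endoscopic group of $\SO(4n+1)$.
The packet of $\phi\oplus\phi$ is induced from the Siegel parabolic subgroup, so it has
exactly one generic member.
Thus \eqref{idea} becomes
\[
\pm1=c\cdot N(\phi)^2,
\]
and $N(\phi)=1$.
Returning to $G$, we see that \eqref{idea} now says $\iota_\w(\pi)(s)=c$ for the generic
member $\pi$, and the value $c=1$ is read off from $\SL_2$.
Along the way we recover the existence of generic members in tempered packets, which was
conjectured by Shahidi \cite{Sh} and is known from \cite{Ko}, \cite{Ar}, \cite{Mo}
and \cite{V2}.
\par
\vskip 10pt

Several parts of this plan are borrowed.
Comparing leading terms of characters through endoscopy is the method of
\cite[\S 9]{Sh}, \cite{Ko} and \cite{V2}, and formula \eqref{idea} is known from that
method; see also \cite[Appendix D]{AGIKMS}.
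Atobe--Ciubotaru \cite[\S 2]{AC} avoid computing a transfer by subtracting a multiple of
a model packet, as we do; compare also \cite[\S 16]{Ta}.
Passing to a larger group is the idea of \cite{At}, where $G$ is a factor of a Levi
subgroup.
What appears to be new is the use of $\phi\oplus\phi$ to make $G$ a factor of an
endoscopic group.

\subsection*{Notations}
We put $E=F$, except for unitary groups, where $E/F$ is the underlying quadratic
extension.
In that case we fix a character $\nu$ of $E^\times$ whose restriction to $F^\times$ is
the quadratic character of $E/F$.
Characters of $E^\times$ are viewed as characters of $\WD_E=W_E\times\SL_2(\C)$, and
$\one$ is the trivial one.
We write $\phi^*$ for the dual of a representation $\phi$ of $\WD_E$ if $E=F$, and for
its conjugate dual otherwise.
There is no restriction on $p$.

\section{The local Langlands correspondence for classical groups}
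This section only fixes notation and states the standard facts and hypotheses that we use.

\subsection{Generic representations}
Here $G$ may be any quasi-split connected reductive group.
For $\pi$ of finite length, set $m_\w(\pi)=\dim\Hom_{U(F)}(\pi,\mu)$.
This number is additive in exact sequences.
It is at most $1$ for irreducible $\pi$ \cite{Sha}, and it equals $1$ for irreducible
tempered representations of $\GL_k(E)$ \cite[Theorem 9.7]{Z}.
If $P\supset B$ is a parabolic subgroup with standard Levi subgroup $M$, and $\w_M$ is
the restriction of $\w$, then Rodier's theorem (\cite{R1}, \cite[Corollary 1.7]{CS})
gives
\begin{equation}\label{rodier}
m_\w(\Ind_{P(F)}^{G(F)}\pi_M)=m_{\w_M}(\pi_M).
\end{equation}

Let $\RR(G)$ be the complex span of the characters $\Theta_\pi$ of irreducible
representations, regarded as functions on the strongly regular semisimple elements.
Then $\Theta_\pi\mapsto m_\w(\pi)$ extends to a linear form $m_\w$ on $\RR(G)$.
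If $\Theta\in\RR(G)$ is stable, then $m_\w(\Theta)$ does not depend on $\w$.
Indeed, $G_{\mathrm{ad}}(F)$ fixes $\Theta$ and permutes the Whittaker data transitively.

\subsection{$L$-parameters and endoscopic groups}\label{para}
A classical group will mean one of the quasi-split groups
\[
\SO(2n+1),\quad \SO(2n,\eta),\quad \Sp(2n),\quad \U(n) \qquad (n\geq0),
\]
where $\eta$ is the discriminant character.
Following \cite[\S 8]{GGP}, let $\Phi(G)$ be the set of classes of representations $\phi$
of $\WD_E$ which are, respectively,
symplectic of dimension $2n$;
orthogonal of dimension $2n$ and determinant $\eta$;
orthogonal of dimension $2n+1$ and determinant $\one$;
conjugate self-dual of dimension $n$ and sign $(-1)^{n-1}$.
Those with $\phi(W_E)$ bounded form $\Phi_\temp(G)$.
The group $\Sch_\phi$ is the component group of the centralizer of the parameter in
$\widehat{G}$, taken modulo $Z(\widehat{G})^{W_F}$.
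It is an elementary abelian $2$-group.

By a \emph{decomposition} of $\phi\in\Phi_\temp(G)$ we mean an expression
$\phi=\phi_+\oplus\phi_-$ in which $\phi_\pm$ are (conjugate) self-dual with the same
sign as $\phi$, and $\dim\phi_-$ is even if $E=F$.
The involution acting by $\pm1$ on $\phi_\pm$ defines an element $s\in\Sch_\phi$, and
every element arises in this way \cite[\S 4]{GGP}.
Put $d_\pm=\dim\phi_\pm$ and, if $E=F$, put $\eta_\pm=\det\phi_\pm$.
The decomposition gives an endoscopic group $H=G_1\times G_2$ and parameters
$\phi_i\in\Phi_\temp(G_i)$:
\[
\begin{array}{c|c|c|c}
G & G_1\times G_2 & \phi_1 & \phi_2\\ \hline
\SO(2n+1) & \SO(d_++1)\times\SO(d_-+1) & \phi_+ & \phi_-\\
\SO(2n,\eta) & \SO(d_+,\eta_+)\times\SO(d_-,\eta_-) & \phi_+ & \phi_-\\
\Sp(2n) & \Sp(d_+-1)\times\SO(d_-,\eta_-) & \phi_+\otimes\eta_+ & \phi_-\\
\U(n) & \U(d_+)\times\U(d_-) & \phi_+\otimes\nu^{-d_-} & \phi_-\otimes\nu^{-d_+}
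\end{array}
\]
The endoscopic datum, including the embedding ${}^LH\rightarrow{}^LG$, depends only on
$d_\pm$ and, if $E=F$, on $\eta_\pm$.

\subsection{$L$-packets}
Fix $\w=(B,\mu)$.
If $G=\SO(2n,\eta)$ with $n\geq1$, let $\sigma$ be conjugation by a reflection in the
orthogonal group, chosen so as to preserve $(B,\mu)$.
In all other cases let $\sigma$ be the identity of $G$.
Write $\Pi(G)$ for the set of orbits $[\pi]=\{\pi,\pi\circ\sigma\}$ of irreducible
representations, and put $[\Theta]=\frac{1}{2}(\Theta+\Theta\circ\sigma)$ for a function
$\Theta$.
We have $m_\w([\Theta])=m_\w(\Theta)$ on $\RR(G)$, and it makes sense to call $[\pi]$
tempered or $\w$-generic.

\begin{des}\label{LLC}
There are a partition $\Pi(G)=\bigsqcup_{\phi\in\Phi(G)}\Pi_\phi$, independent of $\w$,
and bijections $\iota_\w\colon\Pi_\phi\rightarrow\widehat{\Sch_\phi}$ with the properties
below.
In (2) and (3), $G_0$ is a classical group in the same family as $G$, the datum $\w_0$
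is the restriction of $\w$, and $\phi_0\in\Phi_\temp(G_0)$.
\begin{enumerate}
\item
The tempered classes are the members of the packets with $\phi\in\Phi_\temp(G)$.
\item
Let $\phi=\phi_\tau\oplus\phi_0\oplus\phi_\tau^*$, where $\phi_\tau$ is the parameter of
an irreducible tempered representation $\tau$ of $\GL_k(E)$.
Then $\Pi_\phi$ consists of the classes of the irreducible summands $\pi$ of the
representations $\Ind_{P(F)}^{G(F)}(\tau\boxtimes\pi_0)$ with $[\pi_0]\in\Pi_{\phi_0}$,
and $\iota_\w([\pi])$ restricts to $\iota_{\w_0}([\pi_0])$ on
$\Sch_{\phi_0}\subset\Sch_\phi$.
\item
Let $\phi\in\Phi(G)$ have tempered part $\phi_0$, so that $\Sch_\phi=\Sch_{\phi_0}$.
Then each member of $\Pi_\phi$ is the class of the Langlands quotient $\pi$ of a standard
module
\[
\Ind_{P(F)}^{G(F)}
(\tau_1|\det|_E^{x_1}\boxtimes\dots\boxtimes\tau_r|\det|_E^{x_r}\boxtimes\pi_0)
\]
with $[\pi_0]\in\Pi_{\phi_0}$, and $\iota_\w([\pi])=\iota_{\w_0}([\pi_0])$.
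\end{enumerate}
\end{des}

\subsection{Character identities}
For a function $\Theta$ on the strongly regular elements of a group, put
$\Theta^\natural=|D|^{1/2}\Theta$, where $D$ is the Weyl discriminant of that group.
Let $H$ be as in \S\ref{para}, and let $\Delta_\w$ be the transfer factor of \cite{LS}
with the Whittaker normalization of \cite[\S 5.3]{KS}.
We omit the term $\Delta_{\mathrm{IV}}$, so that $|\Delta_\w|=1$ on matching pairs.
For a maximal $F$-torus $T\subset G$, let $J(T)$ be the finite, possibly empty, set of
admissible $F$-embeddings $T\rightarrow H$ up to stable conjugacy.
The transfer of a stable function $\Sigma$ on $H(F)$ is the function $\Tran(\Sigma)$
defined by
\begin{equation}\label{tran}
\Tran(\Sigma)^\natural(\delta)
=\sum_{j\in J(T)}\Delta_\w(j(\delta),\delta)\,\Sigma^\natural(j(\delta))
\end{equation}
for strongly regular $\delta\in T(F)$.
For $\phi\in\Phi_\temp(G)$ and $s\in\Sch_\phi$, set
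\[
\Theta_{\phi,s}=\sum_{[\pi]\in\Pi_\phi}\iota_\w([\pi])(s)\,[\Theta_\pi],
\qquad
\Theta_\phi=\Theta_{\phi,1}.
\]

\begin{des}\label{ECR}
For $\phi\in\Phi_\temp(G)$, the function $\Theta_\phi$ is stable, and every decomposition
of $\phi$ satisfies
\[
\Theta_{\phi,s}=[\Tran(\Theta_{\phi_1}\otimes\Theta_{\phi_2})].
\]
\end{des}

\begin{rem}
Desiderata \ref{LLC} and \ref{ECR} restate \cite[Desideratum 2.1]{At}, with the character
identities required there written out (cf.~\cite[\S 2]{Ka}).
They hold for the correspondence of Arthur and Mok, under the standing hypotheses of
those works (see \cite{AGIKMS}).
In particular, the Weyl integration formula turns \cite[Theorem 2.2.1]{Ar} and
\cite[Theorem 3.2.1]{Mo} into Desideratum \ref{ECR}.
The brackets appear because Arthur uses $\sigma$-invariant test functions.
\end{rem}

\section{Proof of Desideratum \ref{main} for classical groups}
We prove the following statement.

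\begin{thm}\label{thm}
Assume Desiderata \ref{LLC} and \ref{ECR} for the classical groups over $F$.
Let $G$ be one of these groups, $\w$ a Whittaker datum for $G$, and $\phi\in\Phi(G)$.
\begin{enumerate}
\item
If $\phi$ is tempered, then exactly one member of $\Pi_\phi$ is $\w$-generic.
\item
For arbitrary $\phi$, every $\w$-generic $[\pi]\in\Pi_\phi$ satisfies $\iota_\w([\pi])=1$.
\end{enumerate}
\end{thm}

Part (2) is \cite[Theorem 3.1]{At}, where the intertwining relation is a further
hypothesis.

\subsection{Characters near the identity}
We recall two known results.
In the first, $G$ is any quasi-split connected reductive group.
Call a function $\Theta$ \emph{negligible} if
\[
\lim_{t\rightarrow0}\Theta^\natural(\exp(t^2X))=0\qquad(t\in F^\times)
\]
for every regular semisimple $X\in\mathrm{Lie}(G)(F)$.

\begin{thm}\label{lead}
An element $\Theta\in\RR(G)$ is negligible if and only if $m_\w(\Theta)=0$ for all
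Whittaker data $\w$.
\end{thm}
\begin{proof}
By Harish-Chandra \cite[Theorems 5.11 and 16.2]{HC}, we have
$\Theta(\exp X)=\sum_\OO c_\OO\widehat{\mu}_\OO(X)$ near $0$.
Here $\OO$ runs over the nilpotent orbits, and the functions $\widehat{\mu}_\OO$ are
linearly independent.
They satisfy $\widehat{\mu}_\OO(t^2X)=|t|^{-\dim\OO}\widehat{\mu}_\OO(X)$, whereas
$|D(t^2X)|^{1/2}=|t|^{e}|D(X)|^{1/2}$ with $e$ the dimension of a regular orbit.
So the limit above equals
\[
|D(X)|^{1/2}\sum_{\OO\ \text{regular}}c_\OO\,\widehat{\mu}_\OO(X).
\]
For suitable measures, the coefficients $c_\OO$ of the regular orbits are precisely the
numbers $m_\w(\Theta)$, by Rodier \cite{R2} and M{\oe}glin--Waldspurger
\cite[I.16, I.17]{MW} (see \cite{V1} for $p=2$).
\end{proof}

The second result is a case of the example at the end of \cite[\S 5.3]{KS}, which rests
on \cite[\S 2]{LL}.

\begin{thm}\label{SL2}
Let $G=\SL_2=\Sp(2)$ over a $p$-adic field, and let $H=\SO(2,\eta)$ with $\eta\not=\one$.
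The transfer of the constant function $1$ is $\Theta_{\pi^+}-\Theta_{\pi^-}$, where
$\pi^\pm$ are the two summands of the principal series induced from $\eta$, and $\pi^+$
is the $\w$-generic one.
In particular, $m_\w(\Tran(1))=1$.
\end{thm}

\subsection{A product formula}
For a classical group $G$ and $\phi\in\Phi_\temp(G)$, put
\[
N(\phi)=m_\w(\Theta_\phi).
\]
This is the number of $\w$-generic members of $\Pi_\phi$, and by stability it is the same
for all $\w$.
If $G$ is a torus, possibly trivial, then $\Sch_\phi=1$ and $N(\phi)=1$.

\begin{lem}\label{ind}
In the situation of Desideratum \ref{LLC} (2), we have
$m_\w(\Theta_{\phi,s})=m_{\w_0}(\Theta_{\phi_0,s})$ for $s\in\Sch_{\phi_0}$.
In particular, $N(\phi)=N(\phi_0)$.
\end{lem}
\begin{proof}
Distinct classes $[\pi_0]\in\Pi_{\phi_0}$ contribute disjoint subsets of $\Pi_\phi$,
since the characters $\iota_{\w_0}([\pi_0])$ are distinct.
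By \eqref{rodier}, the subset contributed by $[\pi_0]$ has exactly
$m_{\w_0}(\pi_0)\in\{0,1\}$ generic members.
Multiply by $\iota_{\w_0}([\pi_0])(s)$ and sum over $[\pi_0]$.
\end{proof}

Given a decomposition $\phi=\phi_+\oplus\phi_-$, we replace each summand by a smallest
representation with the same sign, the same parity of dimension and, if $E=F$, the same
determinant:
\[
\rho_\pm=
\begin{cases}
\nu^{n-1} & \text{if $G=\U(n)$ and $d_\pm$ is odd},\\
\eta_\pm & \text{if $E=F$ and $d_\pm$ is odd},\\
\one\oplus\eta_\pm & \text{if $E=F$, $d_\pm$ is even and $\eta_\pm\not=\one$},\\
0 & \text{otherwise}.
\end{cases}
\]
Then $\rho=\rho_+\oplus\rho_-$ is a decomposition of a tempered parameter of a group
$G_0$ in the same family as $G$.
Let $s_0\in\Sch_\rho$ be the corresponding element, and put
\[
c=m_{\w_0}(\Theta_{\rho,s_0})\in\Z.
\]

\begin{prop}\label{prod}
We have $m_\w(\Theta_{\phi,s})=c\cdot N(\phi_1)N(\phi_2)$.
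\end{prop}
\begin{proof}
Put $\phi'_\pm=\rho_\pm\oplus\one^{\oplus2k_\pm}$, where $2k_\pm=d_\pm-\dim\rho_\pm$.
Then $\phi'=\phi'_+\oplus\phi'_-$ lies in $\Phi_\temp(G)$, and this decomposition gives
the same endoscopic datum as that of $\phi$.
Denote the associated objects by $s'$, $\phi'_1$ and $\phi'_2$.
Each $\phi'_i$ has the form of Desideratum \ref{LLC} (2) with $\phi_0$ a parameter of a
torus, namely a twist of $\rho_+$ or $\rho_-$.
Moreover $s'$ is the image of $s_0$, because the two involutions differ by an element of
the connected subgroup $\GL_{k_++k_-}(\C)$ of the centralizer of $\phi'$.
Hence Lemma \ref{ind} gives
\[
N(\phi'_1)=N(\phi'_2)=1,\qquad m_\w(\Theta_{\phi',s'})=c.
\]
Consequently, all Whittaker multiplicities of the stable element
\[
\Sigma=\Theta_{\phi_1}\otimes\Theta_{\phi_2}
-N(\phi_1)N(\phi_2)\,\Theta_{\phi'_1}\otimes\Theta_{\phi'_2}\in\RR(H)
\]
vanish, and $\Sigma$ is negligible by Theorem \ref{lead}.
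Take $\delta=\exp(t^2X)$ in \eqref{tran}.
The sum is over a fixed finite set, $|\Delta_\w|=1$, and $j(\delta)=\exp(t^2\,dj(X))$
with $dj(X)$ regular.
Therefore $\Tran(\Sigma)$ is negligible, and so is
\[
[\Tran(\Sigma)]=\Theta_{\phi,s}-N(\phi_1)N(\phi_2)\,\Theta_{\phi',s'}.
\]
By Theorem \ref{lead} again, $m_\w$ vanishes on this element.
\end{proof}

\subsection{Proof}
We begin with Theorem \ref{thm} (1).
Given $\phi\in\Phi_\temp(G)$, define a group $\cl{G}$ and a decomposition
$\cl\phi=\cl\phi_+\oplus\cl\phi_-$ of a tempered parameter of $\cl{G}$ as follows:
\[
\begin{array}{c|c|c|c}
G & \cl{G} & \cl\phi_+ & \cl\phi_-\\ \hline
\SO(2n+1) & \SO(4n+1) & \phi & \phi\\
\SO(2n,\eta) & \SO(4n,\one) & \phi & \phi\\
\Sp(2n) & \Sp(4n+2) & \phi & \one\oplus\phi\\
\U(n) & \U(2n) & \phi\otimes\nu^n & \phi\otimes\nu^n
\end{array}
\]
In each row, $\cl\phi=\cl\phi_+\oplus\phi_0\oplus(\cl\phi_+)^*$ with $\phi_0$ the
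parameter of the trivial group.
So $N(\cl\phi)=1$ by Lemma \ref{ind}, and the left-hand side of Proposition \ref{prod}
for $\cl\phi$ is $\pm1$.
In each row we also have $\cl\phi_1=\phi$, so the right-hand side is an integer multiple
of $N(\phi)$.
Thus $N(\phi)=1$, which is (1).
\par
\vskip 10pt

Next we prove (2) for tempered $\phi$.
Let $[\pi]\in\Pi_\phi$ be $\w$-generic, let $s\in\Sch_\phi$, and choose a decomposition
giving $s$.
By (1), applied to $\phi$, $\phi_1$ and $\phi_2$, Proposition \ref{prod} reads
\[
\iota_\w([\pi])(s)=c.
\]
We have to check that $c=1$.
This is clear if $\rho_+$ or $\rho_-$ is zero, for then $G_0$ is a torus.
Otherwise $G_0$ is $\Sp(2)$, $\U(2)$ or $\SO(4,\eta_+\eta_-)$, and its endoscopic group
$H_0$ is the anisotropic torus
\[
\SO(2,\eta_-),\qquad \U(1)\times\U(1)\qquad\text{or}\qquad
\SO(2,\eta_+)\times\SO(2,\eta_-).
\]
The first case is Theorem \ref{SL2}, and the other two reduce to it as follows.

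The simply connected cover of the derived group is a map
$q\colon\Res_{K/F}\SL_2\rightarrow G_0$.
Here $K=F$ for $\U(2)$, and $K$ is the quadratic \'etale algebra of $\eta_+\eta_-$ for
$\SO(4,\eta_+\eta_-)$.
If $K=F\times F$, we work factor by factor.
Since $q$ identifies the maximal unipotent subgroups, the pair representing $\w_0$ gives
a Whittaker datum $\w_K$ for $\SL_2(K)$.
Pull-back by $q$ preserves finite length, and $m_{\w_K}(\Theta\circ q)=m_{\w_0}(\Theta)$
for $\Theta\in\RR(G_0)$.
The endoscopic datum of $G_0$ induces one of $\SL_2$ over $K$, whose group is again an
anisotropic torus.
Let $\Xi$ be the transfer to $\SL_2(K)$ of the constant function $1$ on that torus.

We compare \eqref{tran} for the two groups.
Let $T\subset G_0$ be a maximal torus, with preimage $T_{\mathrm{sc}}=\Res_{K/F}T'$.
The rationality of an admissible embedding can be tested on coroots, so $J(T)=J(T')$.
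Let $j\in J(T)$, and let $\delta\in T(F)$ be strongly regular and close to $1$.
The terms $\Delta_{\mathrm{III}_1}$ and $\Delta_{\mathrm{III}_2}$ of \cite[\S 3]{LS},
computed with $j$, are then trivial, and the definition of the transfer factor becomes
\[
\Delta_{\w_0}(j(\delta),\delta)
=\varepsilon(\tfrac12,V,\psi)\cdot\langle\lambda(T_{\mathrm{sc}}),s_0\rangle\cdot
\prod_\alpha\chi_\alpha\Bigl(\frac{\alpha(\delta)-1}{a_\alpha}\Bigr).
\]
Here $\w_0$ is given by a splitting and an additive character $\psi$, and
$\lambda(T_{\mathrm{sc}})$ is the splitting invariant.
The virtual Galois representation $V$ is $X^*(T_0)_\C-X^*(H_0)_\C$, with $T_0$ the torus
of the splitting, and $\alpha$ runs over the Galois orbits of roots of $T$.
The same formula holds for $\SL_2$ over $K$, with the same splitting and with
$\psi\circ\tr_{K/F}$, and the three factors are unchanged:
\begin{itemize}
\item
the center of $G_0$ cancels in $V$, which is thus induced from its analogue over $K$,
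and $\varepsilon$-factors are inductive in degree zero;
\item
Shapiro's isomorphism $H^1(F,T_{\mathrm{sc}})\cong H^1(K,T')$ respects splitting
invariants and Tate--Nakayama pairings;
\item
the Galois orbits of roots and their fields of definition are the same for $T$ and $T'$,
so we may use the same $a_\alpha$ and $\chi_\alpha$.
\end{itemize}
As $H_0$ is a torus, $\Theta_{\rho_1}\otimes\Theta_{\rho_2}$ equals $1$ near the identity.
Desideratum \ref{ECR} therefore shows that $\Theta_{\rho,s_0}\circ q=[\Xi]$ near the
identity of each maximal torus, where $\sigma$ is lifted to $\SL_2(K)$.
This lift preserves $\w_K$, so Theorems \ref{lead} and \ref{SL2} give
\[
c=m_{\w_K}([\Xi])=m_{\w_K}(\Xi)=1.
\]
\par
\vskip 10pt

Lastly, let $\phi$ be arbitrary, and let $[\pi]\in\Pi_\phi$ be $\w$-generic.
A nonzero Whittaker functional on $\pi$ pulls back to one on the standard module of
Desideratum \ref{LLC} (3), so $\pi_0$ is $\w_0$-generic by \eqref{rodier}.
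The tempered case gives $\iota_\w([\pi])=\iota_{\w_0}([\pi_0])=1$.
Theorem \ref{thm} is proved.
\qed

\subsection{Remark}
The proof of Theorem \ref{thm} (1) uses nothing about transfer factors except their
boundedness.
Their definition and Theorem \ref{SL2} enter only in the evaluation of $c$.
Some input of this kind is unavoidable, because changing the normalization of the
transfer factors changes $\iota_\w$.
Note also that the non-tempered case does not require the standard module conjecture.

Like the proof in \cite{At}, ours applies the correspondence to groups of larger rank
than $G$.
It is therefore a consequence of the finished classification, and it cannot be inserted
into the induction of \cite{Ar} and \cite{Mo}, in which the character identities and the
intertwining relation are established together.

\end{document}
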